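\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\slfr}{\mathfrak{sl}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\kfr}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{{\mathrm{G}_2}}
\newcommand{\FF}{{\mathrm{F}_4}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spl}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[]{A short proof of the Gr\'egoire--Pauly theorem on $\GG$-theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

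\begin{abstract}
Let $C$ be any smooth projective complex curve of genus $g \geq 2$. Gr\'egoire and Pauly identified the Verlinde space of level one for $\GG$ with the $JC[2]$-invariant part of the tensor product of the Verlinde spaces of levels $3$ and $1$ for $\SL_2$. We give a short proof which takes place on the given curve and needs neither cubic normality nor the WZW-connection. The point is that a conformal block is determined by its values on the vectors of weight zero. The same argument proves the analogue for $\FF$ suggested by these authors.
\end{abstract}

\maketitle

\section{Introduction}

We fix a smooth projective curve $C$ over $\CC$ of genus $g \geq 2$. Given a simple and simply-connected group $G$, we write $\cM(G)$ for the stack of $G$-bundles on $C$ and $\cL_G$ for the positive generator of $\Pic(\cM(G))$. We abbreviate $V_n = H^0(\cM(\SL_2), \cL_{\SL_2}^{\otimes n})$. Extension of the structure group along $\SL_2 \times \SL_2 \ra \SO_4 \subset \GG$ and along $\SL_3 \subset \GG$ defines morphisms
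$$ j : \cM(\SL_2) \times \cM(\SL_2) \lra \cM(\GG), \qquad i : \cM(\SL_3) \lra \cM(\GG). $$
The purpose of this note is to give a simple proof of the main result of Gr\'egoire and Pauly \cite{GP}.

\bigskip
\noindent
{\bf Theorem I.} For every curve $C$, pull-back by $j$ is an isomorphism
$$ j^* : H^0(\cM(\GG), \cL_\GG) \stackrel{\sim}{\lra} [V_3 \otimes V_1]_0 $$
onto the subspace fixed by the group $JC[2]$ of $2$-torsion line bundles.

\bigskip

For completeness we also prove the companion result of \cite{GP}.

\bigskip
\noindent
{\bf Theorem II.} If $C$ has no vanishing theta-null, then $i^*$ maps $H^0(\cM(\GG), \cL_\GG)$ onto the subspace $H^0(\cM(\SL_3), \cL_{\SL_3})_+$ fixed by the involution $E \mapsto E^*$.

\bigskip

Theorem I was first obtained for a general curve by Gr\'egoire \cite{G}. After comparing dimensions, she proves that $j^*$ is surjective by combining Pfaffian divisors on $\cM(\GG)$, Beauville's bases of $V_1 \otimes V_1$ and $V_2$ \cite{B1}, and Abe's theorem on cubic normality \cite{A}. The passage to all curves in \cite{GP} relies on Belkale's theorem \cite{Be} that $j^*$ is projectively flat for the WZW-connections. We know of no other proof. The related results for subgroups of $\mathrm{E}_8$, due to Boysal and Pauly \cite{BP} and to Mukhopadhyay \cite{Mu}, also use flatness, together with a degeneration of the curve.

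\bigskip

We keep the dimension count, but we prove injectivity instead of surjectivity, and then none of these tools is needed. A $\GG$-theta function of level one is a linear form on the basic module $\cH$ of the affine Lie algebra $\hat{\gfr}_2$, and $j^*$ is restriction to a subspace $\cH' \subset \cH$. The linear form is invariant under a Cartan subalgebra of $\gfr_2$, so it kills all vectors of non-zero weight. The vectors of weight zero all lie in $\cH'$, essentially because $2/5$ is not an integer.

\bigskip

The representation theory involved is classical. The full decomposition of $\cH$ belongs to the branching rules computed by Kac and Sanielevici \cite{KS}. We prove the small part that we need by the usual comparison of eigenvalues of $L_0$ (see \cite{KW} or \cite{BP} section 3.3). Our use of weights is a form of the familiar selection rule that conformal blocks vanish unless the sum of their labels lies in the root lattice. What seems to be new is the remark that these two things together give Theorem I. For Theorem II we follow the strategy of \cite{GP}, and merely replace the appeal to \cite{KPS} by a direct argument.

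\bigskip

Section 2 fixes notation and states the general facts we use, and section 3 contains the proofs. In section 4 we compare two conventions for the $JC[2]$-action and treat the group $\FF$, which was left open in \cite{GP} section 4.2.

\section{Verlinde spaces and affine Lie algebras}

\subsection{Conformal blocks}

Let $\gfr$ be a simple Lie algebra with highest root $\theta$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$. We normalize the invariant form by $(\theta,\theta) = 2$, and denote by $\hat{\gfr}$ the corresponding central extension of $\gfr \otimes \CC((z))$. Its irreducible integrable highest weight modules $\cH_\lambda(\gfr,l)$ of level $l$ are indexed by the dominant weights $\lambda$ with $(\lambda,\theta) \leq l$. Under a Cartan subalgebra of $\gfr$ the module $\cH_\lambda(\gfr,l)$ is a direct sum of weight spaces, and its weights are congruent to $\lambda$ modulo the root lattice.

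The Sugawara construction gives operators $L_n^\gfr$ on these modules, with central charge $c(\gfr,l) = l \dim \gfr / (l + h^\vee)$. For a semi-simple Lie algebra one chooses a level for each simple factor, takes tensor products of modules, and adds up the operators and the central charges.

\medskip

Let $K \ra G$ be a homomorphism with finite kernel between simply-connected groups, with $K$ semi-simple and $G$ simple, and let $d$ be the Dynkin multi-index of $\kfr \subset \gfr$. We put $\cH = \cH_0(\gfr,1)$. Its highest weight vector $v_0$ generates a $\hat{\kfr}$-submodule $\cH' \cong \cH_0(\kfr,d)$. We will use the following standard facts.

\begin{enumerate}
\item[(a)] The operator $L_0^\gfr$ multiplies the highest weight vector of $\cH_\lambda(\gfr,l)$ by
$$ \frac{(\lambda, \lambda + 2\rho)}{2(l + h^\vee)}. $$
For $\slfr_2$, with $\lambda$ identified with an integer $0 \leq a \leq l$, this number is $\frac{a(a+2)}{4(l+2)}$. On $\cH$ the operator $L_0^\gfr$ is the degree operator: its eigenvalues are non-negative integers and its kernel is $\CC v_0$ (\cite{K} Corollary 12.8).

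\item[(b)] As a $\hat{\kfr}$-module, $\cH$ is a direct sum of modules $\cH_\mu(\kfr,d)$ (\cite{K} Theorem 10.7). If the embedding is \emph{conformal}, i.e., if $c(\kfr,d) = c(\gfr,1)$, then $L_0^\kfr = L_0^\gfr$ on $\cH$ (\cite{KW} Proposition 3.2 (c)).

\item[(c)] Choose $p \in C$ and a local coordinate $z$ at $p$, and put $A = \cO(C \setminus p) \subset \CC((z))$. The pull-back $\cL_K^d$ of $\cL_G$ to $\cM(K)$ is the line bundle of multi-level $d$, and there are isomorphisms (\cite{BL}, \cite{F}, \cite{KNR}, \cite{LS})
\begin{align*}
H^0(\cM(G), \cL_G) & \cong \{ \varphi \in \cH^* \ | \ \varphi((\gfr \otimes A) \cH) = 0 \}, \\
H^0(\cM(K), \cL_K^d) & \cong \{ \varphi \in (\cH')^* \ | \ \varphi((\kfr \otimes A) \cH') = 0 \}.
\end{align*}
Both are given by pulling sections back to the affine Grassmannian. Consequently pull-back from $\cM(G)$ to $\cM(K)$ corresponds, up to a non-zero scalar, to restriction from $\cH$ to $\cH'$ (\cite{Be} Proposition 5.2).
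\end{enumerate}

\subsection{The subgroup $\SO_4 \subset \GG$}

Fix a Cartan subalgebra $\hfr \subset \gfr_2$. The Lie algebra $\kfr = \slfr_2 \oplus \slfr_2 \supset \hfr$ of $\SO_4$ is attached to a short root and a long root which are orthogonal, and the kernel of $\SL_2 \times \SL_2 \ra \GG$ is generated by $(-1,-1)$. The $\slfr_2$ attached to a root $\gamma$ has index $2/(\gamma,\gamma)$. Hence $d = (3,1)$ and $j^* \cL_\GG = \cL_{\SL_2}^{\otimes 3} \boxtimes \cL_{\SL_2}$. The embedding is conformal, since
\begin{equation} \label{conformal}
c(\slfr_2,3) + c(\slfr_2,1) = \frac{9}{5} + 1 = \frac{14}{5} = c(\gfr_2,1).
\end{equation}

\subsection{Verlinde numbers}

The Verlinde formula (\cite{F}, \cite{B2} Corollary 9.8) can be written
$$ \dim H^0(\cM(G), \cL_G^{\otimes l}) = \sum_\lambda \left( D / q_\lambda^2 \right)^{g-1}, \qquad D = \sum_\lambda q_\lambda^2. $$
Here $\lambda$ runs over the dominant weights with $(\lambda,\theta) \leq l$, and $q_\lambda$ is the trace of $\exp(2\pi \sqrt{-1} \rho/(l+h^\vee))$ on the irreducible $G$-module of highest weight $\lambda$. Put $\phi = (1+\sqrt{5})/2$. The numbers $q_\lambda$ are $(1,\phi)$ for $\GG$ at level $1$, and $(1,\phi,\phi,1)$ and $(1,1)$ for $\SL_2$ at levels $3$ and $1$. With $N = (1+\phi^2)^{g-1} + (1+\phi^{-2})^{g-1}$ we get, as noted in \cite{G} and \cite{GP},
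\begin{equation} \label{Verlinde}
\dim H^0(\cM(\GG), \cL_\GG) = N, \qquad \dim V_3 = 2^g N, \qquad \dim V_1 = 2^g.
\end{equation}

\subsection{The action of $JC[2]$} \label{action}

The lifts to $\cL_{\SL_2}$ of the maps $E \mapsto E \otimes \alpha$, for $\alpha \in JC[2]$, form the Mumford group $\cG$. It is a central extension of $JC[2]$ by $\CC^*$, whose commutator is the non-degenerate Weil pairing (see \cite{B1}). It acts on each $V_n$, and $t \in \CC^*$ acts by $t^n$.

Since $(-1,-1)$ maps to $1 \in \GG$, the morphism $j$ is invariant under $(E,F) \mapsto (E \otimes \alpha, F \otimes \alpha)$. This linearizes $j^* \cL_\GG$ and defines an action of $JC[2]$ on $V_3 \otimes V_1$, whose fixed subspace $[V_3 \otimes V_1]_0$ contains the image of $j^*$. Regular functions on $\cM(\SL_2) \times \cM(\SL_2)$ are constant, so $\alpha$ acts as a scalar multiple of $x \otimes x$, where $x \in \cG$ is any lift of $\alpha$. The value of this scalar plays no role in the proof. We determine it in section \ref{conventions}, to confirm that the action is the one used in \cite{GP}.

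\section{Proof of the Main Theorems}

\subsection{Theorem I} \label{proofI}

We apply section 2.1 to $K = \SL_2 \times \SL_2$ and $G = \GG$.

\begin{lem} \label{weightzero}
Every vector of $\hfr$-weight zero in $\cH$ belongs to $\cH'$.
\end{lem}

\begin{proof}
By (b), $\cH$ is a direct sum of $\hat{\kfr}$-modules
$$ W \cong \cH_a(\slfr_2,3) \otimes \cH_b(\slfr_2,1), \qquad 0 \leq a \leq 3, \quad 0 \leq b \leq 1. $$
These are stable under $\hfr$, so it suffices to show that a summand $W$ having zero as a weight equals $\cH'$. The weights of $W$ are congruent to $(a,b)$ modulo $2$, hence $b = 0$ and $a \in \{0,2\}$. By \eqref{conformal}, (b) and (a), the highest weight vector $w$ of $W$ satisfies
$$ L_0^{\gfr_2} w = L_0^\kfr w = \frac{a(a+2)}{20} \, w. $$
For $a = 2$ the eigenvalue would be $2/5$, which is not an integer. So $a = 0$ and $w \in \ker L_0^{\gfr_2} = \CC v_0$, that is, $W = \cH'$.
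\end{proof}

We first show that $j^*$ is injective. By (c), an element of its kernel is a linear form $\varphi$ on $\cH$ vanishing on $\cH'$ and on $(\gfr_2 \otimes A) \cH$. Let $v \in \cH$ have weight $\mu \in \hfr^*$. If $\mu = 0$, then $\varphi(v) = 0$ by Lemma \ref{weightzero}. If $\mu \neq 0$, choose $h \in \hfr$ with $\mu(h) = 1$. Since $A$ contains the constants, $\varphi(v) = \varphi((h \otimes 1) v) = 0$. Hence $\varphi = 0$.

\bigskip

It remains to compare dimensions. Let $x \in \cG$ lift a non-zero $\alpha \in JC[2]$. The Weil pairing being non-degenerate, there is $y \in \cG$ with $yxy^{-1} = -x$. Thus $x$ has trace zero on $V_1$, and $\alpha$, which acts as a multiple of $x \otimes x$, has trace zero on $V_3 \otimes V_1$. By \eqref{Verlinde},
$$ \dim \, [V_3 \otimes V_1]_0 = \frac{1}{2^{2g}} \sum_{\alpha \in JC[2]} \tr(\alpha) = \frac{\dim V_3 \cdot \dim V_1}{2^{2g}} = N = \dim H^0(\cM(\GG), \cL_\GG). $$
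The injective map $j^*$ is therefore an isomorphism onto $[V_3 \otimes V_1]_0$. \qed

\subsection{Theorem II}

We identify $\Pic^{g-1}(C)$ with $JC$ so that the divisor $\Theta$ of effective classes is defined by Riemann's function $\vartheta(\zeta)$, $\zeta \in \CC^g$. The involution $L \mapsto K_C \otimes L^{-1}$ becomes $\zeta \mapsto -\zeta$, and the theta-characteristics become the $2$-torsion points. We recall two classical facts (see \cite{M} Chapter II, section 1). The even and odd parts $H^0(3\Theta)_\pm$ have dimensions $(3^g \pm 1)/2$. The functions $\vartheta[m](2\zeta)$, with $m$ an even characteristic, form a basis of $H^0(4\Theta)_+$, and they are eigenvectors with pairwise distinct characters for the translation action of $JC[2]$.

The next lemma follows from \cite{KPS}, where the same basis is used. Here is a direct proof.

\begin{lem} \label{evaluation}
If $C$ has no vanishing theta-null, a section $f \in H^0(3\Theta)_+$ which vanishes at all even theta-characteristics is zero.
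\end{lem}

\begin{proof}
Let $Z \subset H^0(4\Theta)_+$ be the subspace of sections vanishing at all $2$-torsion points. It is stable under $JC[2]$, hence spanned by those $\vartheta[m](2\zeta)$ which it contains. It contains none of them, because $\vartheta[m](0) \neq 0$. So $Z = 0$. As $\vartheta$ vanishes at the odd theta-characteristics, $f \vartheta \in Z$, and $f = 0$.
\end{proof}

For $L \in \Pic^{g-1}(C)$ let $s_L \in H^0(\cM(\SL_3), \cL_{\SL_3})$ be the determinant section of $R\Gamma(C, E \otimes L)$. It vanishes exactly where $H^0(C, E \otimes L) \neq 0$. By \cite{BNR} Theorem 3 there is an isomorphism
$$ H^0(3\Theta)^* \stackrel{\sim}{\lra} H^0(\cM(\SL_3), \cL_{\SL_3}) $$
which sends evaluation at $L$ to $s_L$, up to a scalar. By Serre duality it intertwines the two involutions up to sign. So each eigenspace of $\sigma : E \mapsto E^*$ has dimension at most $(3^g+1)/2$. On the other hand, by Lemma \ref{evaluation} the sections $s_\kappa$, for $\kappa$ an even theta-characteristic, span a space of dimension at least $(3^g+1)/2$.

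\bigskip

These $s_\kappa$ lie in the image of $i^*$. Indeed, let $\mathcal{V}$ be the orthogonal bundle of rank $7$ associated to a $\GG$-bundle. The determinant section of $R\Gamma(C, \mathcal{V} \otimes \kappa)$ is the square of a Pfaffian section $\Delta_\kappa$ of $\cL_\GG$ (\cite{LS} section 7). For the bundle $i(E)$ we have $\mathcal{V} = E \oplus E^* \oplus \cO_C$. Serre duality and $H^0(C,\kappa) = 0$ then show that $(i^* \Delta_\kappa)^2$ is a non-zero multiple of $s_\kappa^2$. Hence $i^* \Delta_\kappa$ is a non-zero multiple of $s_\kappa$.

Finally, the outer automorphism of $\SL_3$ is induced by conjugation in $\GG$, so $i \circ \sigma \cong i$ and the image of $i^*$ is contained in one eigenspace of $\sigma$. By the two dimension bounds it is the whole eigenspace. The linearization of $\sigma$ is by definition the identity over the trivial bundle, where $s_\kappa$ does not vanish, so the eigenvalue is $+1$. \qed

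\section{Some remarks}

\subsection{The two conventions for the $JC[2]$-action} \label{conventions}

In \cite{GP} the action on $V_3 \otimes V_1$ is introduced by noting that this $\cG$-module has level $4$. That is, $\alpha$ acts by $x \otimes x$ for any lift $x \in \cG$ with $x^4 = 1$. We check that this agrees with section \ref{action}. Let $\alpha \neq 0$. The two lifts of $\alpha$ to $j^* \cL_\GG$ differ by a constant, so we may compare them at a single fixed point.

Choose a line bundle $L$ with $L^{\otimes 2} \cong \alpha$ and put $E = L \oplus L^{-1}$. Then $E \otimes \alpha \cong E$ as $\SL_2$-bundles. Automorphisms of the semi-stable bundle $E$ act trivially on the fiber of $\cL_{\SL_2}$ at $E$, because this line bundle descends to the coarse moduli space. So $x$ acts on that fiber by a well-defined scalar $t$ with $t^4 = 1$, and $x \otimes x$ acts on the fiber of $j^* \cL_\GG$ at $(E,E)$ by $t^3 \cdot t = 1$.

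The lift of section \ref{action} acts on the same fiber through an automorphism of the $\GG$-bundle $P = j(E,E)$. Let $\tau \in \GG$ be the image of $(\delta,\delta)$, where $\delta = \mathrm{diag}(\sqrt{-1}, -\sqrt{-1})$. It has order $2$, and $P$ is induced via $\tau$ from the connected \'etale double cover defined by $\alpha$. Every morphism from this cover to $\GG$ is constant, so $\mathrm{Aut}(P)$ is the centralizer of $\tau$. The centralizer of any involution in $\GG$ is isomorphic to $\SO_4$, which has no non-trivial character. Hence this lift also acts by $1$.

\subsection{The groups $\FF$ and $\mathrm{E}_8$}

The proof of injectivity in section \ref{proofI} applies unchanged to any conformal embedding $\kfr \subset \gfr$ as in section 2.1, with $\hfr$ a Cartan subalgebra of $\kfr$, under the following condition:
\begin{enumerate}
\item[$(*)$] if $\mu \neq 0$ lies in the root lattice of $\kfr$ and indexes a module $\cH_\mu(\kfr,d)$, then the eigenvalue of $L_0^\kfr$ on its highest weight vector is not an integer.
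\end{enumerate}
This gives the isomorphism suggested in \cite{GP} section 4.2. The homomorphism $\SL_2 \times \Spl_6 \ra \FF$ has kernel generated by $(-1,-1)$, and we define the $JC[2]$-action as in section \ref{action}.

\begin{prop}
For every curve $C$, pull-back is an isomorphism
$$ H^0(\cM(\FF), \cL_\FF) \stackrel{\sim}{\lra} \left[ V_1 \otimes H^0(\cM(\Spl_6), \cL_{\Spl_6}) \right]_0. $$
\end{prop}

\begin{proof}
The multi-index is $(1,1)$, and the embedding is conformal since $1 + \frac{21}{5} = \frac{52}{10}$. The only non-zero weight of level $(1,1)$ in the root lattice is $(0,\varpi_2)$, and its eigenvalue is $3/5$. So $(*)$ holds and the map is injective. The Verlinde numbers of $\FF$ and $\Spl_6$ at level $1$ are $N$ and $2^g N$, the numbers $q_\lambda$ being again $(1,\phi)$ and $(1,\phi,\phi,1)$. Because of the factor $V_1$, every non-zero $\alpha \in JC[2]$ has trace zero on the tensor product, so the invariant subspace has dimension $N$.
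\end{proof}

Condition $(*)$ is vacuous when all factors of $\kfr$ are simply-laced and of index $1$, since the non-zero weights of level one are then minuscule. This recovers \cite{BP} Theorem 1 (i), the non-vanishing of the restriction of the $\mathrm{E}_8$-theta function, for the subgroups of maximal rank. The condition fails for $\gfr_2 \oplus \mathfrak{f}_4 \subset \mathfrak{e}_8$, so the argument does not give the duality of \cite{Mu}.

\end{document}
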